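\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\U{\mathbf{U}}
\def\bU{\overline{\mathbf{U}}}
\def\H{\mathbf{H}}
\def\bC{\overline{\mathbf{C}}}
\def\tM{\widetilde{M}}
\def\A{\mathcal{A}}
\def\Rea{\operatorname{Re}}
\def\Ima{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{problem}{Problem}
\newtheorem*{theoremA}{Theorem A}

\begin{document}
\title[The avoidance problem]{An Oka principle and a duality theorem\\ for the avoidance problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider meromorphic functions in the disk whose graphs avoid a given family of graphs. Finding them amounts to simultaneous stabilization of linear systems. We show that, for any number of graphs, the problem behaves like a convex one once a homotopy class is fixed. Homotopic solutions in a closed disk are homotopic through solutions, and a class contains a solution exactly when a linear moment problem has a positive solution. Both results hold for the sections of an arbitrary holomorphic submersion from a Stein surface to a disk. The first one fails when the disk is replaced by a region bounded by four circles.
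\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Goldberg~\cite{Goldberg} discovered that the zeros and $1$-points of a holomorphic function in the unit disk $\U$ cannot be prescribed freely. If their numbers are finite, positive and different, then these points cannot all be close to the origin. Bergweiler and Eremenko~\cite{BE} studied the best constants in this theorem with two general questions in view.

\begin{problem}
Given three finite divisors in $\U$, decide whether some meromorphic function in $\U$ has them as its zeros, $1$-points and poles.
\end{problem}

\begin{problem}
Given rational functions $\phi_1,\dots,\phi_n$, decide whether some meromorphic function $f$ in $\U$ avoids them, in the sense that $f(z)\neq\phi_j(z)$ for all $z\in\U$ and all $j$.
\end{problem}

A cross-ratio identifies Problem~1 with the generic case $n=3$ of Problem~2; see \cite[Theorem~1]{E}. In control theory, Problem~2 asks whether one controller can stabilize $n$ given scalar systems~\cite{Blondel,E}.

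When the graphs of the $\phi_j$ are disjoint, a solution exists by S\l odkowski's extension theorem~\cite{Slod2}. When they meet, there is no criterion built from finitely many arithmetic operations and sign tests~\cite{BG}. Exact answers have been found for special configurations with $n=3$; see~\cite{BE,E}. A recent example is the Belgian Chocolate Problem, solved by Liu and by Ji, Wang and Yu; see~\cite{JWY}. These answers depend on the modular function. For $n\geq4$ the conformal type of $\bC\setminus\{\phi_1(z),\dots,\phi_n(z)\}$ in general varies with $z$, and there is no fixed surface to uniformize.

In this paper we give, for every $n$, a necessary and sufficient condition for a homotopy class to contain a solution, and we describe the topology of the set of solutions.

We work in a more general setting. Write $\U_r=\{z:|z|<r\}$. Let $V=\U_R$ with $R>1$, let $M$ be a Stein manifold of dimension two, and let
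$$\pi:M\to V$$
be a holomorphic submersion. We denote $\pi$ also by $z$. The fibers may be disconnected, and their topology may change from point to point. A {\em section} is a continuous map $g:\bU\to M$ with $\pi(g(z))=z$. We call it {\em holomorphic} if it is holomorphic in $\U$. Sections carry the topology of uniform convergence, and a {\em class} is a path component of the space of all sections.

The main example is the complement in $V\times\bC$ of the graphs of a non-empty family of meromorphic functions, finite or infinite, whose union is closed. A fractional linear transformation with holomorphic coefficients moves one of the functions to $\infty$. The complement then becomes an open subset of $V\times\C$ which is an intersection of pseudoconvex domains, so it is Stein. Its holomorphic sections are the functions which avoid the family in $\bU$. Here and below we count the constant $\infty$ as a meromorphic function.

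\begin{theorem}\label{oka}
If a class $\beta$ contains a holomorphic section, then the inclusion of the space of holomorphic sections in $\beta$ into $\beta$ is a weak homotopy equivalence. In particular, two holomorphic sections which are homotopic through continuous sections are homotopic through holomorphic ones.
\end{theorem}

Gromov's Oka principle~\cite{Gromov} gives this conclusion, together with the existence of a holomorphic section in each class, for submersions which admit sprays. Goldberg's theorem shows that existence fails in our setting. By Theorem~\ref{oka}, this is the only part of the Oka principle that fails. A result in a similar spirit, for conformal embeddings of Riemann surfaces, is due to Fortier Bourque~\cite{FB}.

To state the condition for existence, choose a smooth section $b$ in the class $\beta$, and shrink $V$ so that $b$ is defined in $V$. For each $z\in V$ take the universal covering of the fiber over $z$, with base point $b(z)$. The union of these coverings is a complex surface $\tM$ over $V$, called the {\em covering tube}; see section~\ref{tube}. Holomorphic functions on $\tM$ are thus multi-valued functions on $M$. Let $\tM_{\partial}$ be the part of $\tM$ over the unit circle.

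\begin{theorem}\label{duality}
The following conditions are equivalent.
\begin{enumerate}[{\rm (a)}]
\item The class $\beta$ contains a holomorphic section.
\item There is a compactly supported probability measure $\nu$ on $\tM_\partial$ such that
$$\int zF\,d\nu=0\quad\text{for all $F$ holomorphic on $\tM$}.$$
\item There is a compact set $K\subset\tM_\partial$ such that no holomorphic function $F$ on $\tM$ satisfies $\Rea(zF)>0$ on $K$.
\end{enumerate}
\end{theorem}

The conditions on $\nu$ in (b) are linear. So in each class the avoidance problem is equivalent to a linear program, in infinitely many variables, and the mean value theorem accounts for every obstruction. One consequence is that a multi-valued solution gives rise to a single-valued one.

\begin{corollary}\label{multi}
Let $X$ be a compact bordered Riemann surface and let $G:X\to\tM$ be continuous, and holomorphic in the interior. If $\pi\circ G$ is a branched covering of $\bU$, then $\beta$ contains a holomorphic section.
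\end{corollary}

Indeed, $zF\circ G$ always has a zero, so (c) holds with $K=G(\partial X)$.

The closest earlier results concern compact subsets of $\partial\U\times\C$. If the fibers of such a set are connected and simply connected, then the part of its polynomial hull over $\U$ is a union of holomorphic graphs. This was proved for convex fibers by Alexander and Wermer~\cite{AW} and by S\l odkowski, for smooth tori which enclose a holomorphic graph by Forstneri\v c~\cite{Forst}, and in general by S\l odkowski~\cite{Slod1}; see also Helton and Marshall~\cite{HM}. The fibers in Problem~2 are not simply connected. Passing to the covering tube repairs this, but a Stein surface with simply connected fibers need not admit a fiberwise embedding in $V\times\bC$, as Glutsyuk showed~\cite{Glut}. So we give a proof that does not use such an embedding.

For Problem~2 in the open disk we obtain the following. Homotopies are taken through continuous maps $\U\to\bC$ which avoid the $\phi_j$.

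\begin{theorem}\label{open}
Let $\phi_1,\dots,\phi_n$ be distinct rational functions. Suppose that over $\U$ each graph meets another one, and that no point lies on all the graphs. Let $\A$ be the set of meromorphic functions in $\U$ which avoid the $\phi_j$, with the topology of locally uniform convergence.
\begin{enumerate}[{\rm (i)}]
\item The set $\A$ is compact and has finitely many components. Two of its elements are in the same component if and only if they are homotopic.
\item A continuous map $b:\U\to\bC$ avoiding the $\phi_j$ is homotopic to an element of $\A$ if and only if, for every $r<1$, its class over $\bU_r$ satisfies condition {\rm (b)} on the circle $|z|=r$.
\end{enumerate}
\end{theorem}

This covers Problem~1 for divisors with disjoint supports, at least two of which are non-empty. The remaining cases of that problem are trivial.

The disk in Theorem~\ref{oka} cannot be replaced by an arbitrary region, even if the omitted values are constant. Put $\Omega=\C\setminus\{0,1\}$.

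\begin{theorem}\label{example}
There are a plane region $X$ bounded by four circles and two holomorphic maps $\overline X\to\Omega$ which are homotopic, but which cannot be joined by a path of holomorphic maps $X\to\Omega$.
\end{theorem}

In section~\ref{tube} we construct the covering tube and reduce holomorphicity to an equation $w_{\bar z}=\psi(z,w)$. This equation is studied in section~\ref{equation}, where we join any two of its solutions by a ``segment'' and solve a non-linear Nehari problem. Theorems \ref{oka}--\ref{example} are proved in sections \ref{proof1}--\ref{proof4}. In section~\ref{control} we treat real coefficients and apply the results to simultaneous stabilization.

Covering tubes and their Stein property are due to Ilyashenko~\cite{Il}. The idea of cutting off $\psi$ and using a fixed point theorem comes from Chirka's proof of S\l odkowski's extension theorem~\cite{Chirka}. Optimal solutions of constant modulus and negative winding number play a central role in~\cite{HM}.

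\section{Preliminaries and the covering tube}\label{tube}

For the standard facts about Stein manifolds we refer to~\cite{Ho}.

Let $b$ be a smooth section over $V$. Embed $M$ as a closed complex submanifold of some $\C^N$. The fibers of $\pi$ are then closed complex curves in $\C^N$, so their induced metrics are complete and have non-positive curvature. Let $e(z)$ be a unit vector tangent to the fiber at $b(z)$, depending smoothly on $z$. Using the exponential maps of the fibers, put
$$E:V\times\C\to M,\qquad E(z,v)=\exp_{b(z)}(v\,e(z)).$$
By the Cartan--Hadamard theorem, $E(z,\cdot)$ is the universal covering of that component of the fiber which contains $b(z)$. In particular, $E$ is a local diffeomorphism. The covering tube $\tM$ is the manifold $V\times\C$ with the complex structure pulled back by $E$. We write $\pi$ or $z$ for its projection as well.

A path in a fiber of $M$ lifts to $\tM$ as soon as its initial point does. Since $E$ is a local homeomorphism, the lift of a continuous family of such paths is continuous if the lifted initial points are. Hence homotopies of sections lift. As any section of $V\times\C$ can be deformed linearly to zero, the class of $b$ consists exactly of the images of the sections of $\tM$. A section of $\tM$ is holomorphic if and only if its image is.

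\begin{lemma}[Ilyashenko]\label{stein}
The covering tube is a Stein manifold.
\end{lemma}

\begin{proof}
Each point of $M$ has a neighborhood $W$ with holomorphic coordinates $(z,y)$ ranging over a bidisk $D_1\times D_2$, where $D_2$ is centered at $0$. The curve $\Sigma=E^{-1}(D_1\times\{0\})$ is mapped locally biholomorphically to $D_1$, so it has no compact component. Lifting the radii of $D_2$ identifies $E^{-1}(W)$ with $\Sigma\times D_2$. Thus all components of $E^{-1}(W)$ are Stein. By the theorem of Docquier and Grauert~\cite{DG}, an unramified domain over a Stein manifold which is locally Stein in this sense is Stein.
\end{proof}

For a compact set $K\subset\tM$, let $\widehat K$ be its hull with respect to the holomorphic functions on $\tM$. It is compact by Lemma~\ref{stein}. If a holomorphic section over $\bU_r$ has its boundary values in $K$, then its graph lies in $\widehat K$. We need the following form of Rossi's local maximum principle.

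\begin{lemma}\label{rossi}
Let $S=\widehat K$, and let $Q$ be a compact set which meets $S$ but not $K$. Then $S\cap\partial Q\neq\emptyset$, and every function $F$ holomorphic near $S\cap Q$ satisfies
$$\max_{S\cap Q}|F|=\max_{S\cap\partial Q}|F|.$$
\end{lemma}

\begin{proof}
Otherwise there are $F$ and $m$ such that $|F|<m$ on $S\cap\partial Q$ and $|F|>m$ somewhere on $S\cap Q$. Define $u=\max\{|F|-m,0\}$ on $Q$ and $u=0$ outside $Q$. This function is plurisubharmonic in a small neighborhood $O$ of $S$. There is a plurisubharmonic function $\sigma$ on $\tM$ which is negative on $S$ and positive outside a compact subset of $O$. For large $C$, the function equal to $\max\{u,C\sigma\}$ in $O$ and to $C\sigma$ elsewhere is plurisubharmonic. It vanishes on $K$ and is positive somewhere on $S$. This is impossible, because holomorphic and plurisubharmonic hulls coincide in a Stein manifold.
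\end{proof}

Next we introduce coordinates which are holomorphic along the fibers. Let $\rho$ be a smooth positive function on $V$. For each $z$, the set $\{(z,v):|v|<\rho(z)\}$ is a smoothly bounded Jordan region in the fiber of $\tM$. Let $\Phi_\rho(z,\cdot)$ be the conformal map of $\U$ onto it which sends $0$ to $(z,0)$ with positive derivative. Solutions of the Beltrami equation depend smoothly on parameters~\cite{AB}, so
$$\Phi_\rho:V\times\U\to\tM$$
is a diffeomorphism onto an open set. The map $\Phi_\rho(z,\cdot)$ depends on $\rho$ only through $\rho(z)$. Every compact subset of $\tM$ lies in $\Phi_{\rho_0}(V\times\bU_c)$ for some constants $\rho_0>0$ and $c<1$.

\begin{lemma}\label{chart}
Let $\rho_0>0$, $0<r\leq1$ and $0<c<1$ be constants, and put
$$K=\Phi_{\rho_0}(\bU_r\times\bU_c).$$
There are a map $\Phi=\Phi_\rho$, numbers $c<c'<c''<1$, and a bounded continuous function $\psi$ on $\bU_r\times\C$, uniformly Lipschitz in the second variable, with the following properties.
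\begin{enumerate}[{\rm (i)}]
\item $\Phi=\Phi_{\rho_0}$ over a neighborhood of the circle $|z|=r$.
\item $\widehat K\subset\Phi(\bU_r\times\bU_{c'})$.
\item Let $w$ be continuous on an open subset of $\U_r$, with $|w|<c''$. Then $\Phi(z,w(z))$ is holomorphic if and only if
\begin{equation}\label{eq}
w_{\bar z}=\psi(z,w)
\end{equation}
in the sense of distributions.
\end{enumerate}
\end{lemma}

\begin{proof}
The hull $\widehat K$ lies over $\bU_r$. We claim that it coincides with $K$ over each point $\zeta$ with $|\zeta|=r$. Let $x\notin K$ be a point over $\zeta$. The fiber over $\zeta$ is conformally a disk or a plane, and meets $K$ in a closed Jordan region. By Runge's theorem there is a holomorphic function $F$ on this fiber with $|F|<1$ on that region and $|F(x)|>1$. Extend $F$ holomorphically to $\tM$. For large $m$, the function $((1+z/\zeta)/2)^mF$ shows that $x\notin\widehat K$.

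By compactness, $\widehat K\subset\{|v|<\rho_0\}$ over a neighborhood of the circle $|z|=r$. So we can take $\rho=\rho_0$ near this circle, and so large elsewhere that $\widehat K\subset\{|v|<\rho(z)\}$. This gives (i), and (ii) for some $c'$. Fix $c''\in(c',1)$.

In local holomorphic coordinates $(z,y)$ on $\tM$ we have $\Phi=(z,y(z,w))$, where $y_{\bar w}=0$ and $y_w\neq0$. So $\Phi(z,w(z))$ is holomorphic if and only if $w_{\bar z}=-y_{\bar z}/y_w$. The right side does not depend on the choice of $y$ and is smooth on $V\times\U$. We obtain $\psi$ by multiplying it by a smooth function of $|w|$ which has compact support in $[0,1)$ and equals $1$ on $[0,c'']$.
\end{proof}

\section{A semilinear equation}\label{equation}

In this section $\psi$ is any bounded continuous function on $\bU\times\C$ which is Lipschitz in the second variable, with constant $L$. A {\em solution} is a continuous function on $\bU$ which satisfies \eqref{eq} in $\U$. By rescaling, the results apply to any disk $\bU_r$.

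For $\alpha\in L^\infty(\U)$, let $T\alpha$ be the continuous function on $\bU$ determined by
$$(T\alpha)_{\bar z}=\alpha,\qquad \Ima T\alpha=0\ \text{ on }\partial\U,\qquad T\alpha(1)=0.$$
It is the sum of the Cauchy transform of $\alpha$ and a Schwarz integral. The operator $T$ maps bounded sets of $L^\infty$ to bounded sets of $C^{1/2}(\bU)$, and weak$^*$ convergent sequences to uniformly convergent ones; see~\cite{Vekua}.

We use the similarity principle~\cite{Vekua}: if $\eta$ is continuous on $\bU$ and $\eta_{\bar z}=\alpha\eta$ with $\alpha$ bounded, then
\begin{equation}\label{sim}
\eta=he^{T\alpha},\quad\text{where $h$ is holomorphic}.
\end{equation}
If in addition $\eta$ is real on $\partial\U$, then so is $h$, and $h$ is a real constant.

\begin{lemma}\label{rh}
Let $A(z,y)$ be measurable in $z$ and Lipschitz in $y$ with constant $L_1$, and let $A(z,0)=0$. For each real $t$ there is a unique continuous function $y_t$ on $\bU$ such that
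$$(y_t)_{\bar z}=A(z,y_t),\qquad \Ima y_t=0\ \text{ on }\partial\U,\qquad y_t(1)=t.$$
It has the form $y_t=te^{T\alpha}$ with $|\alpha|\leq L_1$. If $s<t$, then $y_s<y_t$ on $\partial\U$. Moreover, $y_t$ varies continuously in the uniform norm when $t$ converges and $A(\cdot,y)$ converges almost everywhere for each $y$, with $L_1$ fixed.
\end{lemma}

\begin{proof}
For $t=0$ take $y_t=0$. For $t\neq0$, the map
$$\alpha\mapsto A(\cdot,te^{T\alpha})/(te^{T\alpha})$$
sends the ball $\|\alpha\|_\infty\leq L_1$ into itself and is weak$^*$ continuous. The Schauder--Tychonoff theorem gives a fixed point, and hence $y_t$.

The difference $\eta$ of any two such functions is real on $\partial\U$ and satisfies $|\eta_{\bar z}|\leq L_1|\eta|$. By \eqref{sim}, it vanishes identically or has constant sign on $\partial\U$. This proves uniqueness and monotonicity. Continuity follows from uniqueness and the Arzel\`a--Ascoli theorem.
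\end{proof}

The next lemma replaces convex combinations of solutions, which are not available for a non-linear equation.

\begin{lemma}\label{segment}
To any two solutions $w_0,w_1$ one can assign a path of solutions $w_t$, $0\leq t\leq1$, which joins them and has the following properties. The map $(w_0,w_1,t)\mapsto w_t$ is continuous in the uniform norm, and
$$w_t(\zeta)\in[w_0(\zeta),w_1(\zeta)]\quad\text{for }|\zeta|=1.$$
\end{lemma}

\begin{proof}
Put $d=w_1-w_0$ and
$$A(z,y)=\frac{\psi(z,w_0+dy)-(1-y)\psi(z,w_0)-y\psi(z,w_1)}{d},$$
with $A=0$ where $d=0$. Then $A$ is Lipschitz in $y$ with constant $2L$, and $A(z,0)=A(z,1)=0$. Take $y_t$ from Lemma~\ref{rh} and put $w_t=w_0+dy_t$. We have
$$(w_t)_{\bar z}=\psi(z,w_0)+y_t\bigl(\psi(z,w_1)-\psi(z,w_0)\bigr)+dA(z,y_t)=\psi(z,w_t).$$
By uniqueness, $y_0\equiv0$ and $y_1\equiv1$. Hence $0\leq y_t\leq1$ on $\partial\U$.

It remains to check continuity. By \eqref{sim}, either $d\equiv0$ or $d\neq0$ almost everywhere. At a pair with $d\equiv0$, continuity follows from the uniform bound for $y_t$. At any other pair, $A$ varies continuously almost everywhere, and Lemma~\ref{rh} applies.
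\end{proof}

We now use the classical theory of best approximation on the circle.

\begin{theoremA}
Let $u$ be H\"older continuous on $\partial\U$. There is a unique $h\in H^\infty$ which minimizes $\|u-h\|_{L^\infty(\partial\U)}$, and this $h$ is continuous on $\bU$. On $\partial\U$, the difference $u-h$ either vanishes identically, or has constant modulus and negative winding number.
\end{theoremA}

For uniqueness see~\cite[Chapter~IV]{Garnett}. Continuity is due to Carleson and Jacobs~\cite{CJ}, and the last statement to Poreda~\cite{Poreda}.

\begin{lemma}\label{nehari}
There is a solution $w_*$ whose modulus on $\partial\U$ is a constant $\lambda$, and whose winding number is negative if $\lambda>0$.
\end{lemma}

\begin{proof}
For $\|\alpha\|_\infty\leq\sup|\psi|$ let $h_\alpha$ be the best approximation to $T\alpha$ on $\partial\U$, and put $w_\alpha=T\alpha-h_\alpha$. If $\alpha_k\to\alpha$ weak$^*$, then $T\alpha_k\to T\alpha$ uniformly. The functions $h_{\alpha_k}$ are bounded, and each of their weak$^*$ limit points is a best approximation to $T\alpha$. By uniqueness, $h_{\alpha_k}\to h_\alpha$ locally uniformly in $\U$.

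Thus $\alpha\mapsto\psi(\cdot,w_\alpha)$ is a weak$^*$ continuous map of our ball into itself. At a fixed point, $w_\alpha$ satisfies \eqref{eq}. Theorem~A gives the other properties.
\end{proof}

\section{Proof of Theorem \ref{oka}}\label{proof1}

Because $\psi$ has been cut off, a solution of \eqref{eq} need not represent a holomorphic section. In the notation of Lemma~\ref{chart}, we call a solution {\em admissible} if $|w|<c''$ everywhere. Admissible solutions do represent holomorphic sections.

\begin{lemma}\label{propagate}
In the situation of Lemma~\ref{chart}, let $0<s\leq r$ be such that $\Phi=\Phi_{\rho_0}$ over the circle $|z|=s$. Let $\mathcal W$ be the set of solutions on $\bU_s$ with $|w|\leq c$ on $\partial\U_s$. Suppose that there is a holomorphic section of $\tM$ over $\bU_s$ with boundary values in $K$. Then all elements of $\mathcal W$ are admissible, and $w\mapsto\Phi(z,w(z))$ is a homeomorphism of $\mathcal W$ onto the set of all such sections.
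\end{lemma}

\begin{proof}
The graph of such a section lies in $\widehat K$. So the section is represented by an element of $\mathcal W$ with $|w|\leq c'$ everywhere. Conversely, an admissible element of $\mathcal W$ represents such a section, and therefore satisfies $|w|\leq c'$. As $c'<c''$, the admissible elements form a subset of $\mathcal W$ which is non-empty, open and closed. By Lemma~\ref{segment} and the convexity of $\bU_c$, the set $\mathcal W$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oka}]
We first show that every compact family of holomorphic sections of $\tM$ can be contracted to a point through holomorphic sections. Choose $\rho_0$ and $c$ so that all graphs of the family lie in $\Phi_{\rho_0}(\bU\times\bU_c)$, and apply Lemmas \ref{chart} and \ref{propagate} with $s=r=1$. The family becomes a subset of $\mathcal W$. Lemma~\ref{segment}, with $w_0\in\mathcal W$ fixed, contracts $\mathcal W$ to $w_0$. This proves the claim.

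Now take a continuous map of a closed ball $B$ of dimension $k\geq1$ into $\beta$, which sends $\partial B$ to holomorphic sections. It lifts to a map of $B$ into the sections of $\tM$, and this lift sends $\partial B$ to holomorphic sections. By the claim, its restriction to $\partial B$ extends to a map of $B$ into the holomorphic sections of $\tM$. Linear interpolation in the coordinate $v$ joins the two maps by a homotopy which is fixed on $\partial B$.

Projecting by $E$, we have deformed the original map, keeping it fixed on $\partial B$, to a map into the holomorphic sections in $\beta$. Since this is possible for all $k\geq1$, and $\beta$ contains a holomorphic section, the inclusion is a weak homotopy equivalence.
\end{proof}

\section{Proof of Theorem \ref{duality}}\label{proof2}

The main step is to show that a hull forces the constant $\lambda$ of Lemma~\ref{nehari} to be small. We sweep the complement of the graph of $w_*$ by graphs of solutions with a pole. The argument that these graphs miss the hull goes back to Oka.

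\begin{lemma}\label{sweep}
Let $K_0\subset\tM_\partial$ be compact, and suppose that $S=\widehat K_0$ has a point over $z=0$. In the situation of Lemma~\ref{chart}, suppose that the part of $S$ over $\bU_r$ lies in $\Phi_{\rho_0}(\bU_r\times\bU_{c_0})$, where $0<c_0<c$. Then the solution $w_*$ on $\bU_r$ given by Lemma~\ref{nehari} satisfies $\lambda\leq c_0$.
\end{lemma}

\begin{proof}
We rescale $\U_r$ to $\U$, and use $\Phi$ to regard the part of $S$ over this closed disk as a compact subset of $\bU\times\bU_{c'}$. Over $\partial\U$ it lies in $\{|w|\leq c_0\}$. Lemma~\ref{rossi} applies to all compact sets $Q$ over $\U$ which meet $S$.

Suppose that $\lambda>c_0$, and let $-k<0$ be the winding number of $w_*$. Approximate $w_*/\lambda$ on $\partial\U$ by a smooth unimodular function $\theta$, with the same winding number, so closely that $\Rea(\bar\theta w_*)>c_0$. There is a function $p$, continuous in $\bU$ and holomorphic in $\U$, such that $e^{i\Ima p}=z^k\theta$ on $\partial\U$. For $a\in\U$ put
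$$m_a(z)=\frac{e^{p(z)}}{(z-a)^k(1-\bar az)^k}.$$
Then $\bar\theta m_a>0$ on $\partial\U$. Apply Lemma~\ref{rh} to
$$A(z,y)=\frac{\psi(z,w_*+m_ay)-\psi(z,w_*)}{m_a},$$
whose Lipschitz constant is at most $L$. For $t>0$ we obtain a function $te^{q_{a,t}}$, where $q_{a,t}$ is real on $\partial\U$, is bounded independently of $a$ and $t$, and depends continuously on them. The function
$$g_{a,t}=w_*+t\,m_ae^{q_{a,t}}$$
satisfies \eqref{eq} in $\U\setminus\{a\}$ and tends to $\infty$ at $a$. On $\partial\U$ we have $\Rea(\bar\theta g_{a,t})>c_0$, so its graph does not meet $S$ there.

\smallskip\noindent
{\em Step $1$: the graph of $g_{a,t}$ is disjoint from $S$.}
Fix $a$ and write $g_t=g_{a,t}$. For large $t$ we have $|g_t|>1$ everywhere. If the assertion fails, there is thus a largest $t_0$ for which the graph of $g_{t_0}$ meets $S$. The set $Z$ of points $z$ over which this happens is a compact subset of $\U\setminus\{a\}$, and $|g_{t_0}|\leq c'$ on $Z$. Choose a relatively compact open set $O\subset\U\setminus\{a\}$ with $Z\subset O$ and $|g_{t_0}|<c''$ on $\overline O$. For $t$ near $t_0$, the functions $g_t$ represent holomorphic sections of $\tM$ near $\overline O$.

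As $\tM$ is Stein and contractible, it carries a nowhere vanishing holomorphic vector field tangent to the fibers. Flowing from the graph of $g_{t_0}$ for a complex time $y$, we obtain holomorphic coordinates $(z,y)$ near a set
$$Q=\overline O\times\{|y|\leq\varepsilon\}.$$
In these coordinates the graph of $g_t$ is $y=\eta_t(z)$, where $\eta_t$ is holomorphic and tends to $0$ uniformly on $\overline O$ as $t\to t_0$.

For $t>t_0$ close to $t_0$, the function $1/(y-\eta_t(z))$ is holomorphic near $S\cap Q$. The compact set $S\cap\partial Q$ does not meet $\{y=0\}$, since $Z\subset O$. So on this set our function stays bounded as $t\to t_0$. But it tends to infinity at the points $(z,0)$ with $z\in Z$. This contradicts Lemma~\ref{rossi}.

\smallskip\noindent
{\em Step $2$: over $\U$, the set $S$ lies in the graph of $w_*$.}
Let $z_0\in\U$ and $w_0\neq w_*(z_0)$. For $a$ in a small closed disk centered at $z_0$, consider
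$$\frac1{g_{a,t}(z_0)-w_*(z_0)}=\frac{(z_0-a)^k(1-\bar az_0)^k}{t}\,e^{-p(z_0)-q_{a,t}(z_0)}.$$
This is a continuous function of $a$. On the boundary of the disk it has winding number $k\neq0$, and its modulus tends to infinity uniformly as $t\to0$. So for small $t$ it takes the value $1/(w_0-w_*(z_0))$. Thus $(z_0,w_0)$ lies on the graph of some $g_{a,t}$, and by Step~1 it is not in $S$.

\smallskip
Since $\lambda>c_0$, the graph of $w_*$ is disjoint from $S$ over a neighborhood of $\partial\U$. By Step~2, the part of $S$ over $\U$ is therefore compact. It is not empty. A compact neighborhood $Q$ of it, lying over $\U$, satisfies $S\cap\partial Q=\emptyset$. This again contradicts Lemma~\ref{rossi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{duality}]
If (a) holds, lift the holomorphic section to $\tM$, and let $\nu$ be the image of normalized arc length on $\partial\U$ under this lift. The mean value theorem gives (b). Condition (c) follows from (b) by taking for $K$ the support of $\nu$.

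Assume that (c) holds with the compact set $K_0$, and put $S=\widehat K_0$. Then $S$ has a point over $z=0$. Otherwise $1/z$ would be holomorphic near $S$. By the Oka--Weil theorem it could be approximated uniformly on $S$ by holomorphic functions $F$ on $\tM$, and we would have $\Rea(zF)>0$ on $K_0$.

Choose $\rho_0$ and $0<c_0<c<1$ with $S\subset\Phi_{\rho_0}(\bU\times\bU_{c_0})$. Let $I$ be the set of $s\in(0,1]$ for which there is a holomorphic section over $\bU_s$ with boundary values in $\Phi_{\rho_0}(\partial\U_s\times\bU_c)$. A local holomorphic section through the point $\Phi_{\rho_0}(0,0)$ shows that $I$ contains all small $s$. Put $r=\sup I$, apply Lemma~\ref{chart}, and take the solution $w_*$ on $\bU_r$ from Lemma~\ref{nehari}. By Lemma~\ref{sweep},
\begin{equation}\label{small}
|w_*|\leq c_0\quad\text{on }\partial\U_r.
\end{equation}
Choose $s\in I$ so close to $r$, possibly equal to it, that $\Phi=\Phi_{\rho_0}$ and $|w_*|<c$ over $s\leq|z|\leq r$. By Lemma~\ref{propagate}, $w_*$ is admissible on $\bU_s$, and hence on $\bU_r$. So it represents a holomorphic section $g$ over $\bU_r$.

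It remains to show that $r=1$. We claim that $g$ is a uniform limit of sections which are holomorphic near $\bU_r$. Embed $\tM$ in some $\C^N$, approximate the coordinates of $g$ by polynomials, and apply a holomorphic retraction of a neighborhood onto $\tM$; such a retraction exists by~\cite{DG}. This gives a map $G$ into $\tM$ which is holomorphic near $\bU_r$ and close to $g$. Since $\tM$ is Stein, it carries a holomorphic vector field which projects to $\partial/\partial z$. Moving $G(z)$ along this field for the small time $z-\pi(G(z))$ produces the required section.

If $r<1$, then this approximation and \eqref{small} show that $I$ contains numbers greater than $r$, a contradiction. Thus $r=1$, and $E\circ g$ is a holomorphic section in the class $\beta$.
\end{proof}

\section{Proof of Theorem \ref{open}}\label{proof3}

The hypotheses imply that $n\geq3$. Let $D$ be the finite set of points of $\U$ where two of the $\phi_j$ agree, and fix $r_1<1$ with $D\subset\U_{r_1}$. Over the ring $r_1\leq|z|<1$, the complement of the graphs is a locally trivial bundle. Hence two continuous avoiding maps in $\U$ are homotopic as soon as their restrictions to $\bU_{r_1}$ are. In particular, all avoiding maps which are sufficiently close to a given one on $\bU_{r_1}$ are homotopic to it.

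\begin{lemma}\label{normal}
Let $s_k\to1$, and let $f_k$ be meromorphic in $\U_{s_k}$ and avoid the $\phi_j$. Then a subsequence of $(f_k)$ converges locally uniformly to an element of $\A$.
\end{lemma}

\begin{proof}
Outside $D$, the cross-ratio of $f_k,\phi_1,\phi_2,\phi_3$ omits $0$, $1$ and $\infty$. By Montel's theorem, a subsequence of $(f_k)$ converges in $\U\setminus D$.

At a point $a\in D$, two of the $\phi_j$ take different values. Near $a$, move these two functions to $0$ and $\infty$ by a fractional linear transformation with holomorphic coefficients. Then $f_k$ and $1/f_k$ become holomorphic near $a$. By Hurwitz's theorem, one of these two sequences has a finite limit on a small circle about $a$. The maximum principle gives convergence inside the circle.

Again by Hurwitz's theorem, for each $j$ the limit either avoids $\phi_j$ or equals $\phi_j$. If it were equal to $\phi_j$, then $\phi_j$ would avoid all the other functions, contrary to our assumption.
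\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
By Lemma~\ref{normal}, $\A$ is compact. Its homotopy classes are open, so there are finitely many of them and they are also closed. To prove (i), we show that each of them is connected.

Suppose that one is the union of disjoint non-empty compact sets $\A_0$ and $\A_1$. Measure distances by the supremum of the spherical distance on $\bU_{r_1}$. By the identity theorem, the distance $\delta$ between $\A_0$ and $\A_1$ is positive. Take $f_0\in\A_0$ and $f_1\in\A_1$. For each $s\in(r_1,1)$, Theorem~\ref{oka} joins them by a path of meromorphic avoiding functions in $\bU_s$. This path contains a function at distance exactly $\delta/2$ from $\A_0$. Letting $s\to1$ and using Lemma~\ref{normal}, we obtain an element of the same homotopy class which belongs neither to $\A_0$ nor to $\A_1$. This contradiction proves (i).

The condition in (ii) is necessary by Theorem~\ref{duality}. If it holds, the same theorem gives, for each $s<1$, a meromorphic avoiding function which is homotopic to $b$ over $\bU_s$. By Lemma~\ref{normal}, these functions have a limit point in $\A$, and it is homotopic to $b$.
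\end{proof}

\section{Proof of Theorem \ref{example}}\label{proof4}

We join two rings by a thin neck. Each ring has the largest modulus that its image in the fundamental group of $\Omega$ permits. A map of such a ring can only be rotated, and our two rings can be rotated into agreement at the neck in two separate ways.

Let $\H$ be the upper half-plane and $\Lambda:\H\to\Omega$ the universal covering, with group $\Gamma(2)$. Let $\gamma_1\in\Gamma(2)$ be hyperbolic. One may take an element of trace $6$, for which $\H/\langle\gamma_1\rangle$ is the extremal ring for Goldberg's constant $A_0$ in~\cite{BE}. Let $\gamma_2$ be a conjugate of $\gamma_1$ by a long horizontal translation in $\Gamma(2)$, so that the axes $\ell_1$ and $\ell_2$ are at positive distance. Let $\kappa$ be the complete geodesic perpendicular to both axes.

Choose $\tau_+\notin\kappa$ on the perpendicular bisector of the segment of $\kappa$ between the axes, and let $\tau_-$ be its reflection in $\kappa$. There are hyperbolic translations $T_j$ along $\ell_j$ with $T_j\tau_+=\tau_-$. We need the following fact.
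\begin{enumerate}
\item[$(*)$] There are no holomorphic maps $G_1,G_2:\H\to\H$ such that $G_j$ commutes with $\gamma_j$ and $G_1(\tau_+)=G_2(\tau_+)\in\kappa$.
\end{enumerate}
Indeed, the displacement of $\gamma_j$ is smallest on $\ell_j$. So the Schwarz lemma shows that $G_j$ is an automorphism, and hence a translation along $\ell_j$. It preserves the signed distance from $\ell_j$, which we count as positive towards the other axis. On $\kappa$ the sum of the two signed distances equals the distance between the axes, while at $\tau_+$ it is larger. This proves $(*)$.

Identify $R_j=\H/\langle\gamma_j\rangle$ with a round ring, and let $q_j\in R_j$ be the image of $\tau_+$. For $0\leq t\leq1$, let $G_j^t(\tau)$ be the point which divides the geodesic segment from $\tau$ to $T_j\tau$ in the ratio $t:(1-t)$. The map $G_j^t$ commutes with $\gamma_j$, so $\Lambda\circ G_j^t$ descends to a continuous map $p_j^t:R_j\to\Omega$. It is holomorphic for $t=0$ and $t=1$, and $p_1^t(q_1)=p_2^t(q_2)$.

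Exhaust $R_j$ by relatively compact concentric rings $R_{j,k}$ containing $q_j$, and put
$$X_k=\{(z_1,z_2)\in R_{1,k}\times R_{2,k}:(z_1-q_1)(z_2-q_2)=\varepsilon_k\},$$
where $\varepsilon_k>0$ tends to zero sufficiently fast. The coordinate $z_1$ identifies $X_k$ with the ring $R_{1,k}$ from which two small closed disks have been removed. Put
$$f^t(z_1,z_2)=p_1^t(z_1)+p_2^t(z_2)-p_1^t(q_1).$$
At each point of $\overline{X_k}$, one of the $z_j$ is within $\sqrt{\varepsilon_k}$ of $q_j$. Hence $f^t$ maps $\overline{X_k}$ into $\Omega$ if $\varepsilon_k$ is small enough. So $f^0$ and $f^1$ are homotopic holomorphic maps.

Take $x_k=(q_1+\sqrt{\varepsilon_k},q_2+\sqrt{\varepsilon_k})$ as base point. The maps $f^0$ and $f^1$ have multi-valued lifts to $\H$, whose values at $x_k$ tend to $\tau_+$ and $\tau_-$, respectively. These lifts have the same monodromy. It is trivial around the neck, and is given by $\gamma_j$ around the ring $R_{j,k}$.

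Suppose that for every large $k$ some path of holomorphic maps $X_k\to\Omega$ joins $f^0$ to $f^1$. Lift this path, starting with our lift of $f^0$. The monodromy remains constant. Only the identity commutes with both $\gamma_1$ and $\gamma_2$, so the lifted path ends at our lift of $f^1$. Therefore it contains a lift $F_k$ with $F_k(x_k)\in\kappa$. This lift gives holomorphic maps $F_{k,j}$ into $\H$ which commute with $\gamma_j$. Their domains exhaust the complement in $\H$ of the $\langle\gamma_j\rangle$-orbit of $\tau_+$.

Fix a small $\delta>0$. The lift $F_k$ is single-valued on the neck $\{|z_1-q_1|<\delta,\ |z_2-q_2|<\delta\}$. Compose it with a conformal map of $\H$ onto $\U$ which sends $F_k(x_k)$ to $0$, and expand in a Laurent series in $z_1-q_1$. We find that, on a smaller neck of fixed size, the hyperbolic distance satisfies
\begin{equation}\label{neck}
\operatorname{dist}\bigl(F_k(z_1,z_2),F_k(x_k)\bigr)\leq C(|z_1-q_1|+|z_2-q_2|),
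\end{equation}
with $C$ independent of $k$. By the Schwarz lemma, the $\gamma_1$-displacement of $F_{k,1}(\tau)$ is bounded for each fixed $\tau\neq\tau_+$ near $\tau_+$. By \eqref{neck}, so is that of $F_k(x_k)$. Thus $F_k(x_k)$ stays in a compact part of $\kappa$.

Along a subsequence, $F_k(x_k)\to\tau_*\in\kappa$, and $F_{k,j}$ converges to a map $G_j$ with values in $\H$. The singularities of $G_j$ are removable, and \eqref{neck} gives $G_j(\tau_+)=\tau_*$. This contradicts $(*)$. Hence one of the regions $X_k$ has the required property.\qed

\section{Simultaneous stabilization}\label{control}

We use the discrete time conventions of~\cite{E}, in the closed disk. Plants and controllers are rational functions, and a controller {\em stabilizes} a plant $P$ if it avoids $1/P$ in $\bU$. A map $f$ is {\em real} if $f(\bar z)=\overline{f(z)}$. Paths of controllers are understood to be continuous with respect to uniform spherical convergence on $\bU$. There is no restriction on their degrees.

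Let $\mathcal P$ be a non-empty family of real plants which is compact with respect to locally uniform spherical convergence in some disk $\U_R$, $R>1$. For example, $\mathcal P$ may be any finite set. By an {\em avoiding map} we mean a continuous map $\bU\to\bC$ which avoids $1/P$ for all $P\in\mathcal P$.

\begin{theorem}\label{stab}
\begin{enumerate}[{\rm (i)}]
\item Two real controllers which stabilize $\mathcal P$ can be joined by a path of such controllers if and only if they are homotopic through real avoiding maps.
\item A real controller which stabilizes $\mathcal P$ exists if and only if the class of some real avoiding map satisfies condition {\rm (b)} of Theorem~\ref{duality}. In particular, it exists if some stabilizing controller with complex coefficients is homotopic, through avoiding maps, to a real avoiding map.
\end{enumerate}
\end{theorem}

\begin{proof}
Write one of the functions $1/P$ as $p/q$ with coprime real polynomials, and choose real polynomials $p_1,q_1$ with $p_1p+q_1q=1$. The transformation $w\mapsto(p_1w+q_1)/(qw-p)$ moves this function to $\infty$. It preserves rationality and reality. The complement $M$ of the graphs is now a pseudoconvex open subset of $V\times\C$, invariant under complex conjugation.

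The constructions of sections \ref{tube}--\ref{proof2} can be made symmetric. We take $b$ real, and give $M$ a conjugation invariant metric by adjoining to the embedding its conjugate copy. We choose $e$ symmetric and $\rho(\bar z)=\rho(z)$. Then $\psi(\bar z,\bar w)=\overline{\psi(z,w)}$.

By the uniqueness in Lemma~\ref{rh}, the path of Lemma~\ref{segment} between real solutions consists of real solutions. Lifts of real homotopies are real, and so are linear interpolations between real sections of $\tM$. Hence Theorem~\ref{oka} holds for real sections. The best approximation to a real function is real, by uniqueness. So the fixed point in Lemma~\ref{nehari} can be found among real functions, and the section produced in the proof of Theorem~\ref{duality} is then real.

It remains to pass to rational functions. Holomorphic sections of $M$ are now elements of the disk algebra. Fej\'er means converge uniformly on compact subsets of this algebra and preserve reality. Since $M$ is open, the Fej\'er means of a fixed large order turn a real holomorphic section, or a path of such sections, into real polynomial ones. This proves (ii). For (i), we also join each endpoint of the path to its Fej\'er mean by a straight segment, which consists of real rational sections. The converse implication in (i) is evident.
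\end{proof}

\end{document}
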